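\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper,margin=2.3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\theoremstyle{definition}
\newtheorem*{eg}{Example}

\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\C{\mathbb C}
\newcommand\HH{\mathbb H}
\newcommand\F{\mathbb F}
\newcommand\la{\lambda}
\newcommand\ka{\kappa}
\newcommand\si{\sigma}
\newcommand\om{\omega}
\newcommand\bi{{\boldsymbol i}}
\newcommand\bj{{\boldsymbol j}}
\newcommand\bb{{\boldsymbol\beta}}
\newcommand\Sp[1]{\mathrm S(#1)}
\newcommand\Dm[1]{\mathrm D(#1)}
\newcommand\ket[1]{|#1\rangle}
\newcommand\cL{\mathcal L}
\newcommand\cE{\mathcal E}
\newcommand\cK{\mathcal K}
\newcommand\cN{\mathcal N}
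\newcommand\Par{\mathscr P}
\newcommand\tE{\widetilde E}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\ch{\operatorname{ch}}
\newcommand\st{\operatorname{st}}
\newcommand\Fl{\operatorname{Fl}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\dv{\operatorname{\underline{dim}}}
\renewcommand\le\leqslant
\renewcommand\ge\geqslant

\begin{document}

\title[Hilbert's tenth problem and spin decomposition numbers]{Hilbert's tenth problem and decomposition numbers for double covers of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Diophantine equation occurs in the decomposition number problem for double covers of symmetric groups, already in blocks of abelian defect. Given an integer polynomial $f$, we construct families of strict partitions whose abacus displays depend piecewise linearly on a vector $k$, and we calculate the corresponding decomposition number. For all large primes it equals the canonical basis coefficient proposed by Leclerc and Thibon if $f(k)\ne0$, and exceeds it by one if $f(k)=0$. Hence no algorithm can decide whether the Leclerc--Thibon formula holds on such a family. The proof identifies certain spin decomposition numbers with stalks of sheaves on spaces of quaternionic quiver representations, and reduces their calculation to that of a single Euler class.
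\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{decomposition number problem} for a finite group asks how its ordinary irreducible representations break up modulo a prime $p$. For the symmetric groups the problem is open, but there is a good first approximation to the answer. By Ariki's proof \cite{A} of a conjecture of Lascoux, Leclerc and Thibon \cite{LLT}, the canonical basis of a Fock space gives the decomposition numbers of the Hecke algebra at a complex $p$th root of unity. Williamson \cite{W2} showed that this approximation can be wrong even for blocks of abelian defect. In his examples $p$ divides a non-zero intersection number, so each example concerns only finitely many primes.

Let $p=2\ell+1$ be an odd prime, and let $\hat{\mathfrak S}_n$ be a proper double cover of the symmetric group. Leclerc and Thibon \cite{LT} defined polynomials $d_{\la\mu}(q)$ using the canonical basis in type $A^{(2)}_{2\ell}$. They conjectured that for $n<p^2$ the integers $d_{\la\mu}(1)$ are the spin decomposition numbers of $\hat{\mathfrak S}_n$, up to prescribed powers of $2$. Fayers, Kleshchev and Morotti \cite{FKM} proved this formula for RoCK blocks of abelian defect, and Kleshchev \cite{Kl2} has since described RoCK blocks of any defect up to Morita equivalence. In general the conjecture is false, because some of the predicted numbers are negative; see \cite[\S9]{Fa}. One would therefore like to know when the formula holds, and how to correct it when it does not. We show that these questions contain the problem of solving arbitrary Diophantine equations.

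We write $\Sp\la$ for a $p$-modular reduction of the irreducible spin supermodule labelled by a strict partition $\la$, and $\Dm\mu$ for the irreducible supermodule in characteristic $p$ labelled by a restricted $p$-strict partition $\mu$. All our labels will be \emph{$p'$-partitions}, that is, strict partitions with no part divisible by $p$. For these no power of $2$ intervenes, and the Leclerc--Thibon formula reads
\begin{equation}\label{lt}
[\Sp\la:\Dm\mu]=d_{\la\mu}(1).
\end{equation}
By a \emph{semilinear family} we mean a family of partitions $\la(k,p)$, for $k\in\N^r$, whose parts are the integers $ap+\ell+b$ for which $(k,a,b)$ satisfies a fixed Boolean combination of linear inequalities and congruences; see \S\ref{semisec}. Increasing $p$ in such a family only adds empty runners to the abacus.

\begin{mainthm}
Given a polynomial $f$ in $r$ variables with integer coefficients, one can effectively construct two semilinear families and an affine-linear function $m(k)$ with the following property. For every $k\in\N^r$ and every prime $p>2m(k)+1$, the members $\la=\la(k,p)$ and $\mu=\mu(k,p)$ of these families are restricted $p'$-partitions in the same block, and
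\[
[\Sp\la:\Dm\mu]=
\begin{cases}
d_{\la\mu}(1)+1&\text{if $p$ divides $f(k)$},\\
d_{\la\mu}(1)&\text{otherwise}.
\end{cases}
\]
The integer $d_{\la\mu}(1)$ is odd and independent of $p$, and is given by the closed formula \eqref{closed}.
\end{mainthm}

For fixed $k$ the size $n$ of $\la$ grows linearly with $p$. So for large $p$ we are in the range $n<p^2$ of the original conjecture, the block has abelian defect, and the first case occurs exactly when $f(k)=0$. The theorem of Davis, Putnam, Robinson and Matiyasevich then gives the following.

\begin{maincor}
Consider the statement that, for a given pair of semilinear families and for every $k$, the formula \eqref{lt} holds for all sufficiently large $p$.
\begin{enumerate}
\item No algorithm decides this statement. Nor does any algorithm decide the statement obtained by replacing \eqref{lt} with the assertion that $[\Sp\la:\Dm\mu]$ is odd.
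\item If ZFC is consistent, there is a pair of families for which the statement is true but cannot be proved in ZFC.
\end{enumerate}
\end{maincor}

In particular, the correction to \eqref{lt} along semilinear families cannot be described by linear inequalities and congruences. Each individual decomposition number is of course computable. We also note that the number of parts of our partitions grows with $k$; we prove nothing about a fixed prime or a bounded number of parts.

The proof has three parts. First, in Sections \ref{quivsec} and \ref{spinsec}, we pass from spin blocks to quiver Hecke algebras of type $C$ using the theorem of Kang, Kashiwara and Tsuchioka \cite{KKT}. We realize these algebras by sheaves on spaces of representations of a quiver with one quaternionic vertex, that is, of a species in the sense of Dlab and Ringel \cite{DR}. Here we follow the treatment of the symmetric case by Varagnolo and Vasserot \cite{VV}, Maksimau \cite{Mak} and Williamson \cite{W1}, and use the parity sheaves of Juteau, Mautner and Williamson \cite{JMW}. Our spaces are only real algebraic, and so the decomposition theorem is not available. Differences between type $C$ decomposition numbers in characteristic zero and canonical basis coefficients have been found computationally by Chung, Mathas and Speyer, as reported in \cite{BMSS}.

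Second, in Section \ref{eulersec}, we construct orbit closures having a resolution which, on a transverse slice, is small away from one point. They are modelled on the singularity of Kashiwara and Saito \cite{KaS}. The idea of producing prescribed integers as intersection numbers is due to Williamson \cite{W2}. Smallness ensures that only one such number matters, and this lets us determine both a decomposition number and a canonical basis coefficient exactly (Theorem \ref{eulerthm}).

Finally, in Section \ref{polysec}, we arrange that this number is $f(k)$, up to a unit modulo $p$. The quaternionic vertex supplies the one minus sign that is needed.

\section{Combinatorial preliminaries}

We write $\N$ for the set of positive integers and $\N_0=\N\cup\{0\}$. We fix an algebraically closed field $\F$ of odd characteristic $p=2\ell+1$.

\subsection{Partitions and residues}
Our conventions are those of \cite[\S\S2.1, 5.2]{FKM}. A $p'$-partition $\la$ is \emph{restricted} if $\la_j-\la_{j+1}\le p$ for all $j$. We write $\trianglelefteq$ for the dominance order. The \emph{residue} of a node in column $c$ is the element of $\{0,\dots,\ell\}$ congruent to $c-1$ or to $-c$ modulo $p$. All we need to know about \emph{normal} nodes is that a removable node is normal if there is no addable node of the same residue further to the left.

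\subsection{Semilinear families}\label{semisec}
A subset of $\Z^n$ is \emph{semilinear} if it is defined by a Boolean combination of linear inequalities and congruences with integer coefficients. By Presburger's effective elimination of quantifiers, any set which is first-order definable in $(\Z,+,<)$ is semilinear; see \cite{GS}.

Suppose $\Lambda\subseteq\N^r\times\N_0\times\Z$ is semilinear, and that its fibre $\Lambda_k$ over each $k\in\N^r$ is finite. When $\ell>|b|$ for all $(a,b)\in\Lambda_k$, let $\la(k,p)$ be the $p'$-partition whose parts are the integers $ap+\ell+b$ for $(a,b)\in\Lambda_k$. We call $\la(k,p)$ a \emph{semilinear family}.

\subsection{Bar-cores and multipartitions}\label{coresec}
Fix $m$ with $2\le m<\ell$, and put $I=\{0,\dots,m-1\}$. For $i\in I$ we say that a node has \emph{colour} $i$ if it has residue $\ell-i$. For $\beta\in\N_0^I$, let $I^\beta$ be the set of words in which each $i\in I$ occurs $\beta_i$ times.

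Take a finite sequence $g_0\le g_1\le\cdots$ in $I$, and let $\rho$ be the partition with parts
\[
ap+\ell-i\qquad(g_a\le i\le m).
\]
Then $\rho$ is a $p$-bar-core, and none of its removable nodes has a colour. Let $\Par(\rho,\beta)$ be the set of $p$-strict partitions obtained from $\rho$ by adding nodes one at a time, with colours forming a word in $I^\beta$. These are $p'$-partitions, and they all lie in one block. They are restricted, because the parts $ap+\ell-m$ never move.

We identify $\ka\in\Par(\rho,\beta)$ with the multipartition $(\ka^0,\ka^1,\dots)$, where $\ka^a_j$ is the amount added to the $j$th largest part of $\rho$ between $ap$ and $(a+1)p$. The node $(j,c)$ of $\ka^a$ then has colour $|g_a+j-c|$. Nodes in earlier components lie further to the left in $\ka$. If $\ka\trianglelefteq\mu$ in $\Par(\rho,\beta)$, then
\begin{equation}\label{dom}
|\ka^0|+\dots+|\ka^a|\ge|\mu^0|+\dots+|\mu^a|\qquad\text{for all }a.
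\end{equation}
Let $T(\ka)\in\Z I^\beta$ be the sum of the colour words of all the ways of building $\ka$ from $\rho$ one node at a time. It is the shuffle product of the corresponding sums for the components $\ka^a$.

\section{Quaternionic quivers and quiver Hecke algebras}\label{quivsec}

\subsection{Representations}
A \emph{representation} $X$ is a diagram
\[
X_0\longrightarrow X_1\longrightarrow\cdots\longrightarrow X_{m-1}
\]
of finite-dimensional spaces and $\C$-linear maps, in which $X_0$ is a right vector space over the quaternions $\HH\supset\C$ and the other $X_i$ are complex vector spaces. Homomorphisms are required to be $\HH$-linear at the vertex $0$. We put $\dv X=(\dim_\HH X_0,\dim_\C X_1,\dots)$. There is an exact sequence of real vector spaces
\begin{equation}\label{homext}
0\to\Hom(X,Y)\to\bigoplus_{i\ge0}\Hom(X_i,Y_i)\to\bigoplus_{i\ge1}\Hom_\C(X_{i-1},Y_i)\to\Ext^1(X,Y)\to0.
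\end{equation}
We call $X$ \emph{rigid} if $\Ext^1(X,X)=0$.

These are the representations of a species of type $C_m$, and we recall the following from \cite{DR}. There are $m^2$ indecomposable representations. Each is rigid, with endomorphism ring $\C$ or $\HH$, and they can be ordered so that $\Ext^1(X,Y)=0$ whenever $X$ precedes $Y$. The non-zero spaces of an indecomposable representation are consecutive, and the maps between them are surjective. These spaces are either all equal to $\C$, or are $\HH,\C^2,\dots,\C^2,\C,\dots,\C$.

For $1\le s<t\le m$ let $M[s,t)$ be the indecomposable representation with $\C$ at the vertices $s,\dots,t-1$. For $1\le t\le m$ let $M[0,t)$ be the one with $\HH$ at the vertex $0$ and $\C^2$ at the vertices $1,\dots,t-1$. We call all of these \emph{segments}, and say that $M[s,t)$ \emph{starts} at $s$. Reading $Y_m=0$, the space $\Ext^1(M[s,t),Y)$ is the cokernel of $Y_s\to Y_t$ if $s>0$, and of $Y_0\to\Hom_\C(\HH,Y_t)$ if $s=0$. Hence
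\begin{equation}\label{extrule}
\Ext^1(M[s,t),M[s',t'))\ne0\iff s'\le t<t',\text{ and either }s<s'\text{ or }s=s'=0.
\end{equation}

Let $E$ be the vector space of representations on fixed spaces with dimension vector $\beta$. The connected Lie group $G=\mathrm{GL}_{\beta_0}(\HH)\times\prod_{i\ge1}\mathrm{GL}_{\beta_i}(\C)$ acts on $E$ with finitely many orbits. We denote orbits by $\si,\tau,\dots$, and write $\tau\le\si$ if $\tau\subseteq\overline\si$. Each stabilizer is an extension of a product of groups $\mathrm{GL}_n(\C)$ and $\mathrm{GL}_n(\HH)$ by a unipotent group. So it is connected, and its classifying space has no odd cohomology.

All Hom-spaces have even real dimension, and hence so do all orbits. In particular there is just one open orbit, so there is a unique rigid representation with dimension vector $\beta$. \emph{From now on, the dimension of a manifold or a semialgebraic set means half of its real dimension.}

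\subsection{Flags}
Let $\bb=(\beta^1,\dots,\beta^n)$ be a sequence of dimension vectors with sum $\beta$. Let $\tE_\bb$ be the space of pairs consisting of a point $X\in E$ and a flag of subrepresentations
\[
X=X^0\supseteq X^1\supseteq\dots\supseteq X^n=0\qquad\text{with}\quad\dv X^{a-1}/X^a=\beta^a.
\]
This is a vector bundle over a product of complex and quaternionic flag manifolds, so it is a connected orientable manifold. The projection $\pi_\bb:\tE_\bb\to E$ is proper. We regard a word $\bi\in I^\beta$ as a sequence of unit vectors, write $\Fl_\bi(X)=\pi_\bi^{-1}(X)$, and define
\[
\ch X=\sum_{\bi\in I^\beta}\dim H^\bullet(\Fl_\bi(X),\F)\,\bi.
\]
The next lemma is proved by a method familiar from quiver Grassmannians \cite{CEFR}.

\begin{lemma}\label{pave}
The space $\Fl_\bi(X)$ has no odd cohomology, and $\ch X$ is the shuffle product of the characters of the indecomposable summands of $X$.
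\end{lemma}

\begin{proof}
We show that $\Fl_\bi(X)$ is paved by cells of even real dimension. If $X$ is indecomposable, a flag amounts to a line in each of the spaces $\C^2$. Each condition on these lines is vacuous, or is impossible, or requires two adjacent lines to agree, or requires the last line to be the kernel of the map to $\C$. So $\Fl_\bi(X)$ is empty or a product of complex projective lines.

Otherwise write $X=X'\oplus X''$ with both summands non-zero and $\Ext^1(X'',X')=0$. A flag in $X$ induces flags in the subrepresentation $X'$ and the quotient $X''$, and expresses $\bi$ as a shuffle of their types $\bi',\bi''$. The loci on which this shuffle is constant are the successive differences in a filtration by closed subsets.

On one such locus, fix the two induced flags. Let $A$ and $B$ be the quotients of the two middle terms of \eqref{homext}, for the pair $(X'',X')$, by the subspaces of flag-preserving maps. Taking graphs identifies $A$ with the set of flags of graded subspaces of $X$ which induce the given flags. The flags of subrepresentations form the kernel of the induced map $A\to B$, and this map is surjective because $\Ext^1(X'',X')=0$. The real dimensions of $A$ and $B$ are even and depend only on the shuffle. So the locus is a real vector bundle of even rank over $\Fl_{\bi'}(X')\times\Fl_{\bi''}(X'')$, and both statements follow by induction.
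\end{proof}

For $s>0$ the character of $M[s,t)$ is the single word $s\,(s+1)\cdots(t-1)$. The character of $M[0,t)$ is the letter $0$ followed by the shuffle square of $1\,2\cdots(t-1)$. These are the sums of colour words of the column $(1^{t-s})$ in a component with $g_a=s$, and of the hook $(t,1^{t-1})$ in a component with $g_a=0$.

For a dimension vector $\alpha$ let $\bi(\alpha)=0^{\alpha_0}1^{\alpha_1}2^{\alpha_2}\cdots$, and let $\bi(\bb)$ be the concatenation $\bi(\beta^1)\cdots\bi(\beta^n)$. Then $\tE_{\bi(\bb)}\to\tE_\bb$ is a bundle of products of complete flag manifolds.

\begin{lemma}[{cf.\ \cite{Re}}]\label{adapted}
Suppose $X=Y^1\oplus\dots\oplus Y^n$ with $\Ext^1(Y^a,Y^b)=0$ whenever $a\le b$, and put $\beta^a=\dv Y^a$. Then the image of $\pi_\bb$ is the closure of the orbit of $X$.
\end{lemma}

\begin{proof}
The points of $\tE_\bb$ at which every layer of the flag is rigid form a non-empty Zariski open subset of a connected real algebraic manifold, so they are dense. At such a point the layers are the $Y^a$ and the flag splits. Since $\pi_\bb$ is proper, the result follows.
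\end{proof}

In this situation we say that the word $\bi(\bb)$ is \emph{adapted} to the orbit of $X$. Every orbit has an adapted word.

\subsection{The quiver Hecke algebra}
Let $R_\beta$ be the quiver Hecke algebra of type $C_m$ over $\F$ \cite{KhL,Ro}, defined by the polynomials
\[
Q_{01}(u,v)=u-v^2,\qquad Q_{i,i+1}(u,v)=u-v\quad(i\ge1),\qquad Q_{ij}=1\quad(|i-j|>1).
\]
It has idempotents $e(\bi)$ for $\bi\in I^\beta$, dots $y_a$, and crossings $\psi_a$. A dot has degree $4$ on a strand of colour $0$ and degree $2$ otherwise. We use the basis theorem, the faithful polynomial representation and the categorification theorem from \cite{KhL,Ro}. We also use the fact that the characters $\ch L=\sum_\bi\dim e(\bi)L\cdot\bi$ of the simple graded modules, taken up to shift, are linearly independent.

We work in the $G$-equivariant derived category of semialgebraically constructible sheaves of $\F$-vector spaces on $E$. Define the Verdier self-dual complexes
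\[
\cL_\bb=(\pi_\bb)_*\F[\dim\tE_\bb],\qquad\cL=\bigoplus_{\bi\in I^\beta}\cL_\bi.
\]
By the Leray--Hirsch theorem, $\cL_{\bi(\bb)}$ is a direct sum of shifts of $\cL_\bb$.

\begin{propn}\label{extalg}
There is an isomorphism of graded algebras $R_\beta\cong\Ext_G^\bullet(\cL,\cL)$ which takes $e(\bi)$ to the projection onto $\cL_\bi$.
\end{propn}

\begin{proof}
We follow \cite{VV}. Let $n=\sum_i\beta_i$. The space $\Ext_G^\bullet(\cL_\bj,\cL_\bi)$ is the equivariant Borel--Moore homology of $Z=\tE_\bi\times_E\tE_\bj$. The Bruhat decomposition over $\C$ and $\HH$ divides $Z$ into pieces $Z_w$, indexed by the permutations $w\in\mathfrak S_n$ with $w\bj=\bi$. Each $Z_w$ is a vector bundle over an orbit of pairs of flags, and the stabilizer of such a pair is homotopy equivalent to a product of $n$ groups $\mathrm U(1)$ or $\mathrm{Sp}(1)$. So $Z_w$ contributes a copy of $\F[y_1,\dots,y_n]$, and all connecting maps vanish by parity.

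The generator of this copy has degree $\dim\tE_\bi+\dim\tE_\bj-2\dim Z_w$, which is a sum over the pairs of strands crossed by $w$. A pair with equal colours contributes $-4$ if the colour is $0$, and $-2$ otherwise. A pair with colours $0,1$ contributes $2$, any other pair with adjacent colours contributes $1$, and the rest contribute $0$. The sum is the degree of $\psi_we(\bj)$, so the two algebras have the same graded dimension.

The Ext-algebra acts on $\bigoplus_\bi H^\bullet_G(\tE_\bi)=\bigoplus_\bi\F[y_1,\dots,y_n]$. Here $y_a$ is the first Chern class of the $a$th layer of the flag, unless this layer is a quaternionic line; in that case the layer has Chern roots $\pm z$, and $y_a=z^2$. The action is faithful. Indeed, a compact maximal torus of $G$ has finitely many fixed points on $\tE_\bi\times\tE_\bj$, these all lie in $Z$, and the tangent weights at them are non-zero in $\F$. So by the localization theorem an element acting as zero is torsion in the torus-equivariant homology of $Z$. By the first paragraph this homology is free, and contains the $G$-equivariant homology.

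Now let $\bj$ be obtained from $\bi$ by swapping the letters in positions $a,a+1$, and let $\bb$ be obtained by merging them. If the letters are equal, then $\tE_\bi\to\tE_\bb$ is a bundle of complex or quaternionic projective lines, whose relative tangent bundle has Euler class $\pm(y_a-y_{a+1})$. Pushing forward and pulling back gives the divided difference operator, up to sign. If the letters are different, then $\tE_\bi$ and $\tE_\bj$ are sub-bundles of $\tE_\bb$. Both equal $\tE_\bb$ unless the letters are adjacent. In that case one equals $\tE_\bb$, and the normal bundle of the other is the bundle of $\C$-linear maps from one of the two layers to the other. Its Euler class is the appropriate polynomial $Q_{i,i+1}$, up to sign. For $i=0$ this holds because a complex line with Chern class $y$ gives the Euler class $(y-z)(y+z)$.

After adjusting signs, these maps act in the same way as the crossings $\psi_ae(\bi)$ in the faithful polynomial representation of $R_\beta$. So $R_\beta$ embeds in the Ext-algebra, and the dimension count shows that they are equal.
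\end{proof}

\subsection{Parity sheaves}
By Lemma \ref{pave}, $\cL$ is a parity complex. We use the following results from \cite[\S2.2]{JMW}. Their proofs are topological, and need only the properties of orbits and stabilizers noted above.
\begin{itemize}
\item An indecomposable parity complex is supported on the closure of one orbit $\si$, and is determined by $\si$ up to shift. If it is normalized to restrict to $\F[\dim\si]$ on $\si$, then it is self-dual; we call it $\cE_\si$.
\item The restriction of $\cE_\si$ to an open union of orbits is indecomposable or zero.
\item For parity complexes $\mathcal A,\mathcal B$ there is an isomorphism of graded spaces $\Ext_G^\bullet(\mathcal A,\mathcal B)\cong\bigoplus_\tau\Ext_G^\bullet(i_\tau^*\mathcal A,i_\tau^!\mathcal B)$, where $i_\tau$ is the inclusion of $\tau$.
\end{itemize}
By Lemma \ref{adapted}, every $\cE_\si$ exists and a shift of it is a summand of $\cL$. So Proposition \ref{extalg} labels the simple graded $R_\beta$-modules, up to shift, as $L_\si$, where $\dim e(\bi)L_\si$ is the total multiplicity of shifts of $\cE_\si$ in $\cL_\bi$. Taking stalks gives
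\begin{equation}\label{stalk}
\ch X=\sum_\si\dim H^\bullet(\cE_\si)_X\,\ch L_\si.
\end{equation}
Lemma \ref{adapted} also gives the following.

\begin{lemma}\label{adwords}
Suppose $\bi$ is adapted to $\si$. Then $\bi$ occurs in $\ch L_\si$. If $\bi$ occurs in $\ch L_\tau$, or in $\ch X$ for $X\in\tau$, then $\tau\le\si$.
\end{lemma}

\subsection{The canonical basis}\label{cansec}
Let $\cK$ be the free $\Z[q^{\pm1}]$-module on the classes $[\cE_\si]$, with $q$ acting as the shift $[1]$. Duality fixes each $[\cE_\si]$ and inverts $q$. Define linear maps $\st_\tau:\cK\to\Z[q^{\pm1}]$ by
\[
\st_\tau[\mathcal A]=\sum_j\dim H^j(\mathcal A)_X\;q^{-j-\dim\tau}\qquad(X\in\tau).
\]
The matrix $(\st_\tau[\cE_\si])$ is unitriangular. So for each $\si$ there is a unique self-dual element
\[
b_\si\in[\cE_\si]+\sum_{\tau<\si}\Z[q^{\pm1}][\cE_\tau]\qquad\text{with}\quad\st_\tau(b_\si)\in q\Z[q]\text{ for all }\tau\ne\si.
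\]

By Proposition \ref{extalg} and the categorification theorem, $\cK$ is a weight space of the integral form of $U_q^-(C_m)$, with $[\cL_{i_1\dots i_n}]$ corresponding to the product $\mathsf f_{i_n}\cdots\mathsf f_{i_1}$ of Chevalley generators. Duality becomes the bar involution. On self-dual complexes, Lusztig's bilinear form (with $v=q^{-1}$) is the graded dimension of $\Ext_G^\bullet$.

\begin{lemma}\label{canon}
Up to signs, the $b_\si$ are the canonical basis elements of this weight.
\end{lemma}

\begin{proof}
The third property of parity complexes gives $(b_\si,b_\si)=\sum_\tau\st_\tau(b_\si)^2P_\tau$, where $P_\tau\in1+q\Z[[q]]$ is the Poincar\'e series of $H_G^\bullet(\tau)$. So $b_\si$ is integral and bar-invariant, with $(b_\si,b_\si)\in1+q\Z[[q]]$. These properties characterize the canonical basis up to signs \cite[Theorem 14.2.3]{Lu}.
\end{proof}

\section{Representations of double covers of symmetric groups}\label{spinsec}

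\subsection{Background}
We refer to \cite{BK1}, \cite[Part II]{Kl1} and \cite[\S5]{FKM} for spin supermodules, their blocks, and the residue restriction functors $E_j$. A block is determined by its content, which is the multiset of residues of any partition in it. We need four known results.
\begin{enumerate}
\item[(S1)] The class of $E_j\Sp\la$ is a sum of the classes of the $\Sp\ka$, over strict partitions $\ka$ obtained by removing a $j$-node from $\la$. Each coefficient is $1$ or $2$, and depends only on the parities of the numbers of even parts of $\la$ and $\ka$; see \cite[\S5.2]{FKM}.
\item[(S2)] If $\mu$ and $\ka$ are restricted and $\ka$ is obtained from $\mu$ by removing a normal $j$-node, then $\Dm\ka$ is a composition factor of $E_j\Dm\mu$ \cite[Theorem A]{KS}.
\item[(S3)] If $\mu$ is a restricted $p'$-partition, then $[\Sp\mu:\Dm\mu]=1$ \cite[Theorem 1.2]{BK2}.
\item[(S4)] Let $H_\theta$ be the cyclotomic quiver Hecke superalgebra of type $A^{(2)}_{2\ell}$ with highest weight $\Lambda_0$ and content $\theta$. There is a bijection $D\mapsto D^\flat$ from the irreducible supermodules in the block of content $\theta$ to the irreducible $H_\theta$-supermodules. For each $D$ there is a constant $c>0$ such that $\dim E_{j_1}\cdots E_{j_n}D=c\dim e(j_1\dots j_n)D^\flat$ for all residue words $j_1\dots j_n$ of content $\theta$. This follows from \cite[Theorems 3.13 and 5.4]{KKT}; see also \cite{KL}.
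\end{enumerate}
The residues $\ell-m+1,\dots,\ell$ are even vertices. On these residues, after rescaling the generators and replacing residues by colours, the relations of the quiver Hecke superalgebra are those of $R_\beta$.

\subsection{Truncation at a bar-core}
Keep the notation of \S\ref{coresec}. For a supermodule $M$ in the block containing $\Par(\rho,\beta)$, define
\[
\ch_\rho M=\sum_{\bi=i_1\dots i_n\in I^\beta}\dim(E_{\ell-i_1}\cdots E_{\ell-i_n}M)\,\bi.
\]

\begin{propn}\label{trunc}
There are non-negative rational numbers $(\ka:\si)$ such that
\[
T(\ka)=\sum_\si(\ka:\si)\ch L_\si\qquad\text{for all }\ka\in\Par(\rho,\beta).
\]
If $D$ is irreducible and $\ch_\rho D\ne0$, then $\ch_\rho D$ is a positive multiple of $\ch L_\si$ for some $\si$, and there is $c>0$ such that $(\ka:\si)=c\,[\Sp\ka:D]$ for all $\ka\in\Par(\rho,\beta)$.
\end{propn}

\begin{proof}
Let $\theta$ be the content of the block and $\eta$ the content of $\rho$. Let $e\in H_\theta$ be the sum of the idempotents for the words whose first $|\rho|$ letters have content $\eta$. Since $\rho$ is a bar-core, $\Dm\rho^\flat$ is the only irreducible $H_\eta$-supermodule. No removable node of $\rho$ has a colour, so by (S1) and (S4) the idempotent of any word ending in one of $\ell-m+1,\dots,\ell$ is zero in $H_\eta$.

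By the basis theorem, $eH_\theta e$ is generated as a bimodule over $H_\eta\otimes R_\beta$ by the elements $e\psi_we$, where $w$ runs over minimal double coset representatives. If $w\ne1$, then $w$ moves strand number $|\rho|$ into the second group of strands. That strand therefore has a colour, and so $e\psi_we=0$. Hence $H_\eta\otimes R_\beta\to eH_\theta e$ is surjective.

It follows that $eD^\flat$ is zero or is irreducible over $H_\eta\otimes R_\beta$, and that the non-zero supermodules obtained from different $D$ are non-isomorphic. The algebra $R_\beta$ is purely even and acts through a finite-dimensional graded quotient, so these supermodules have the form $\Dm\rho^\flat\boxtimes L_\si$. By (S4), $\ch_\rho D$ is then a positive multiple of $\ch L_\si$, and different $D$ give different $\si$.

Adding a coloured node always changes the parity of the number of even parts. So by (S1), $\ch_\rho\Sp\ka$ is a positive multiple of $T(\ka)$, by a factor independent of $\ka$. Now expand $\Sp\ka$ into composition factors.
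\end{proof}

\subsection{The $q$-deformed Fock space}
The Fock space of type $A^{(2)}_{2\ell}$ has a basis $\ket\ka$ indexed by $p$-strict partitions. The canonical basis of its basic submodule consists of vectors $G(\mu)=\sum_\ka d_{\ka\mu}(q)\ket\ka$, for restricted $\mu$. We have $d_{\mu\mu}=1$, and $d_{\ka\mu}=0$ unless $\mu\trianglelefteq\ka$ \cite[Theorem 4.1]{LT}. The Chevalley generators for the residues $\ell-m+1,\dots,\ell$ generate a copy of $U^-_{q^2}(C_m)$, and at $q=1$ each of them acts by adding a node of its residue in all possible ways. We let $\cK$ act through this subalgebra.

\begin{lemma}\label{fock}
\begin{enumerate}
\item If $u=\sum_\si u_\si(q)[\cE_\si]\in\cK$ and $\ka\in\Par(\rho,\beta)$, then the coefficient of $\ket\ka$ in $u\ket\rho$ specializes at $q=1$ to $\sum_\si u_\si(1)(\ka:\si)$.
\item Each $b_\si\ket\rho$ is zero or equals $\pm G(\ka_\si)$ for some $\ka_\si\in\Par(\rho,\beta)$, and the partitions $\ka_\si$ are distinct.
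\end{enumerate}
\end{lemma}

\begin{proof}
For $u=[\cL_\bi]$, both numbers in (1) equal the coefficient of $\bi$ in $T(\ka)$. These elements span $\cK$ over $\mathbb Q$ after setting $q=1$, which proves (1).

The vector $\ket\rho=G(\rho)$ is extremal. The canonical basis elements of $U_q^-$ which do not kill a given extremal canonical basis vector send it to distinct canonical basis vectors \cite[Proposition 8.2.2]{Ka}. So (2) follows from Lemma \ref{canon}.
\end{proof}

\section{Decomposition numbers and Euler classes}\label{eulersec}

\subsection{Configurations}
A \emph{configuration} is a division of $\{0,\dots,m\}$ into pairs, called \emph{arcs}. Each arc $v$ has endpoints $s_v<t_v$, is declared to be a \emph{source} or a \emph{sink}, and carries two positive integers $r_v,c_v$. We write $u\to v$ if $s_u<s_v<t_u<t_v$, and impose three conditions.
\begin{enumerate}
\item[(C1)] If $u\to v$, then $u$ is a source and $v$ is a sink.
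\item[(C2)] Every source $u$ has $r_u=1$.
\item[(C3)] The arc $h$ containing $0$ and the arc $o$ containing $m$ satisfy $h\to o$ and $r_o\ge2$.
\end{enumerate}

Put $V_h=\HH^{1+c_h}$, and $V_v=\C^{r_v+c_v}$ for $v\ne h$. Let $\Omega$ be the manifold parametrizing a hyperplane $K_u\subset V_u$ for each source $u$, quaternionic when $u=h$, together with an $r_v$-dimensional subspace $U_v\subset V_v$ for each sink $v$. Its total Betti number is
\[
\chi=\prod_v\binom{r_v+c_v}{r_v},
\]
the product being over all arcs. It carries the complex vector bundle
\[
\cN=\bigoplus_{u\to v}\Hom_\C(V_u/K_u,U_v).
\]

Put $n_h=2$, and $n_u=1$ for the other sources. For a source $u$, a sink $v$ and a set $J$ of sources, define
\[
\gamma_u=n_u\Big(\sum_{u\to v}r_v-c_u\Big),\qquad n_v(J)=\sum_{u\to v,\ u\notin J}n_u.
\]
A \emph{type} is a pair $(J,\delta)$, where $\delta$ assigns to each sink $v$ an integer with $0\le\delta_v\le r_v$ and $r_v-\delta_v\le n_v(J)$. Its \emph{defect} is
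\begin{equation}\label{defect}
\Delta(J,\delta)=\sum_{u\in J}\gamma_u+\sum_{v\text{ a sink}}\delta_v\big(n_v(J)-r_v+\delta_v-c_v\big).
\end{equation}
We call $(\varnothing,0)$ the \emph{generic} type. The \emph{null} type is the one in which $J$ contains every source, so that $\delta_v=r_v$ for all $v$. The configuration is \emph{small} if the null type has defect $0$ and every type which is neither null nor generic has positive defect.

The condition on the null type says that $\cN$ has rank $\dim\Omega$. So a small configuration has an \emph{Euler number} $\varepsilon=\int_\Omega c_{\mathrm{top}}(\cN)$, defined up to sign. For a source $u$, let $\mathbf y_u$ be the list of all the Chern roots of the bundles $U_v^*$ with $u\to v$. Up to sign, $u$ contributes $\prod_{y\in\mathbf y_u}(y+z)$ to the top Chern class, where $z=c_1(V_u/K_u)$. The exception is $h$, which contributes $\prod_{y\in\mathbf y_h}(y^2-z^2)$, where $\pm z$ are the Chern roots of $V_h/K_h$. Integrating over the choices of the $K_u$ gives
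\begin{equation}\label{euler}
\varepsilon=\pm\int_{\prod_v\Gr(r_v,V_v)}e_{\gamma_h/2}(\mathbf y_h^2)\prod_{u\ne h}e_{\gamma_u}(\mathbf y_u).
\end{equation}
Here $v$ runs over sinks and $u$ over sources, $e_j$ is the elementary symmetric function, and $\mathbf y_h^2$ is the list of squares.

\subsection{The two partitions}\label{partsec}
Write $M_v=M[s_v,t_v)$ and $\alpha=\sum_vr_v\dv M_v$. By (C3) we have $\alpha_0=1$, and $\alpha_i\ge2$ for $i\ge1$. Let $M$ be the direct sum of $M[0,m)$ and one segment $M[s,t)$ for each $j\ge3$ and each maximal interval $[s,t)$ on which $\alpha_i\ge j$. By \eqref{extrule}, $M$ is the rigid representation with dimension vector $\alpha$. Define
\[
X=\bigoplus_vM_v^{\oplus(r_v+c_v)},\qquad Y=M\oplus\bigoplus_vM_v^{\oplus c_v}.
\]
Let $\beta$ be their common dimension vector, and let $\xi$ and $\om$ be the orbits of $X$ and $Y$.

For each arc $v$, both $X$ and $Y$ have exactly $r_v+c_v$ indecomposable summands starting at $s_v$. List the summands of each in weakly increasing order of starting point, with longer segments first when the starting points are equal. Let $g_0\le g_1\le\cdots$ be the common sequence of starting points, and let $\rho$ be the corresponding bar-core. To a segment $M[s,t)$ we attach the column $(1^{t-s})$ if $s>0$, and the hook $(t,1^{t-1})$ if $s=0$.

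Let $\la\in\Par(\rho,\beta)$ be the multipartition obtained in this way from $X$. We define $\mu\in\Par(\rho,\beta)$ from $Y$ in the same way, except in the components $0,\dots,c_h$, where $g_a=0$. Here $Y$ provides one large hook, from $M[0,m)$, and $c_h$ small hooks, from $M_h$. We let $\mu^0$ be the partition whose two diagonal hooks are the large hook and a small hook. We let $\mu^1,\dots,\mu^{c_h-1}$ be small hooks, and leave $\mu^{c_h}$ empty.

\begin{thm}\label{eulerthm}
Suppose the configuration is small and $p>2m+1$. Then $d_{\la\mu}(1)=\chi-1$, and
\[
[\Sp\la:\Dm\mu]=
\begin{cases}
\chi&\text{if $p$ divides $\varepsilon$},\\
\chi-1&\text{otherwise}.
\end{cases}
\]
\end{thm}

\begin{eg}
Take $m=7$, with sources $\{0,6\},\{1,5\},\{2,4\}$ each having $c_u=1$, and one sink $o=\{3,7\}$ having $r_o=c_o=2$. Writing $\gamma=\sum_{u\in J}\gamma_u\in\{0,\dots,4\}$, the defect is $\gamma$, $1$ or $4-\gamma$ according as $\delta_o$ is $0$, $1$ or $2$. So the configuration is small. We have $\chi=48$ and
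\[
\varepsilon=\pm\int_{\Gr(2,4)}(e_1^2-2e_2)\,e_1^2=\pm(2-2)=0.
\]
The sequence $(g_a)$ is $(0,0,1,1,2,2,3,3,3,3)$, and
\begin{align*}
\la&=\big((6,1^5),(6,1^5),(1^4),(1^4),(1^2),(1^2),(1^4),(1^4),(1^4),(1^4)\big),\\
\mu&=\big((7^2,2^5),\varnothing,(1^5),(1^4),(1^4),(1^2),(1^4),(1^4),(1^2),(1)\big).
\end{align*}
So $[\Sp\la:\Dm\mu]=48$ and $d_{\la\mu}(1)=47$ for every prime $p\ge17$.
\end{eg}

The rest of this section is devoted to the proof of Theorem \ref{eulerthm}.

\subsection{A transverse slice}
Let $\bb$ be the sequence consisting of the vectors $c_v\dv M_v$ for the sinks $v$, followed by $\alpha$, followed by the vectors $c_u\dv M_u$ for the sources $u$. By (C1) and \eqref{extrule}, $\Ext^1(M_u,M_v)=0$ if $u$ is a sink or $v$ is a source. By semicontinuity we also have $\Ext^1(M_v,M)=0$ for a sink $v$, and $\Ext^1(M,M_u)=0$ for a source $u$. So by Lemma \ref{adapted} the image of $\pi_\bb$ is $\overline\om$.

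Realize $X$ by placing $V_v$ at the vertices $s_v,\dots,t_v-1$ for each arc $v$, with identity maps. Put $\Sigma=\bigoplus_{u\to v}\Hom_\C(V_u,V_v)$. For $A=(A_{uv})\in\Sigma$, let $X(A)$ be obtained from $X$ by adding each $A_{uv}$ to the map from vertex $t_u-1$ to vertex $t_u$. This embeds $\Sigma$ in $E$.

The description of $\Ext^1$ preceding \eqref{extrule} shows that $\Sigma$ maps isomorphically onto $\Ext^1(X,X)$, which is the normal space to $\xi$ at $X$. Scalars acting on the spaces $V_v$ for the sinks rescale $A$. Hence $G\times\Sigma\to E$ is a submersion everywhere, its image is the open set $\bigcup_{\si\ge\xi}\si$, and $\xi\cap\Sigma=\{0\}$.

\begin{lemma}\label{slice}
The flags of type $\bb$ in $X(A)$ correspond to the points of $\Omega$ such that $A_{uv}(K_u)=0$ and $A_{uv}(V_u)\subseteq U_v$ whenever $u\to v$. Thus $\pi_\bb^{-1}(\Sigma)$ is the total space of $\cN$, and $\pi_\bb^{-1}(X)$ is its zero section.
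\end{lemma}

\begin{proof}
Let $u$ be a source, and consider the map in $X(A)$ from vertex $s_u$ to vertex $t_u$. By (C1), every space $V_w\ne V_u$ present at vertex $s_u$ is still present at vertex $t_u$, and is mapped identically. So the kernel is $\bigcap_v\ker A_{uv}\subseteq V_u$. A subrepresentation with dimension vector $c_u\dv M_u$ is zero at vertex $t_u$, so its component at $s_u$ is a hyperplane $K_u\subset V_u$ contained in this kernel. Conversely, such a hyperplane generates a subrepresentation with exactly this dimension vector. The quotient has the same form as $X(A)$, with $V_u/K_u$ in place of $V_u$.

Dually, let $v$ be a sink. By (C1), every space $V_w\ne V_v$ present at vertex $t_v-1$ is already present at vertex $s_v-1$. So the map from vertex $s_v-1$ to vertex $t_v-1$ has cokernel $V_v/\sum_uA_{uv}(V_u)$. Hence the quotients with dimension vector $c_v\dv M_v$ correspond to the subspaces $U_v$ containing $\sum_uA_{uv}(V_u)$. The kernel of the quotient map has the same form as $X(A)$, with $U_v$ in place of $V_v$. The lemma follows by treating the arcs one at a time.
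\end{proof}

\begin{lemma}\label{small}
We have $\st_\om[\cL_\bb]=1$, and $\st_\si[\cL_\bb]\in q\Z[q]$ for $\xi<\si<\om$. Also $\st_\xi[\cL_\bb]\in1+q\Z[q]$, and its value at $q=1$ is $\chi$.
\end{lemma}

\begin{proof}
Say that $A\in\overline\om\cap\Sigma$ has type $(J,\delta)$ if $J$ is the set of sources $u$ for which all the $A_{uv}$ vanish, and $\sum_uA_{uv}(V_u)$ has dimension $r_v-\delta_v$ for each sink $v$. Then $K_u$ is determined by $A$ for $u\notin J$. So by Lemma \ref{slice} the fibre over $A$ is a product of projective spaces and Grassmannians, of dimension
\[
\phi=\sum_{u\in J}n_uc_u+\sum_v\delta_vc_v.
\]
In a fibre of the bundle $\cN$, the points of this type have zero components from the sources in $J$, and the remaining $r_v\times n_v(J)$ matrix at each sink has rank $r_v-\delta_v$. So they have codimension
\[
\sum_{u\in J}n_u\sum_{u\to v}r_v+\sum_v\delta_v\big(n_v(J)-r_v+\delta_v\big)=\phi+\Delta(J,\delta).
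\]
Writing $\dim\cN$ for the dimension of the total space, the points of $\Sigma$ of this type therefore form a set of dimension $\dim\cN-2\phi-\Delta(J,\delta)$. By smallness only the generic type can have codimension $0$ in $\cN$. So $\cN\to\overline\om\cap\Sigma$ is generically bijective, which gives the first statement.

By transversality, for $A\in\si\cap\Sigma$ we have
\begin{equation}\label{stformula}
\st_\si[\cL_\bb]=\sum_j\dim H^j(\pi_\bb^{-1}(A))\;q^{\dim\cN-\dim(\si\cap\Sigma)-j}.
\end{equation}
Suppose $\xi<\si<\om$. Choose a type whose points in $\si\cap\Sigma$ form a subset of full dimension, and take $A$ of this type. The type is not null. If it is not generic, every exponent in \eqref{stformula} is at least $\Delta(J,\delta)>0$. If it is generic, the fibre is a point and the only exponent is $\dim\om-\dim\si>0$. For $\si=\xi$ the fibre is $\Omega$ and $\dim\cN=2\dim\Omega$, which gives the last statement.
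\end{proof}

\begin{propn}\label{stalks}
The value of $\st_\xi(b_\om)$ at $q=1$ is $\chi-1$. The total dimension of $H^\bullet(\cE_\om)_X$ is $\chi$ if $p$ divides $\varepsilon$, and $\chi-1$ otherwise.
\end{propn}

\begin{proof}
The element $[\cL_\bb]-b_\om-b_\xi$ is self-dual, and by Lemma \ref{small} each $\st_\si$ with $\si\ge\xi$ sends it into $q\Z[q]$. Expand it in the basis $(b_\si)$. If some $\si\ge\xi$ had a non-zero coefficient, then for a maximal such $\si$ this coefficient would be self-dual and lie in $q\Z[q]$, which is impossible. So $\st_\xi(b_\om)=\st_\xi[\cL_\bb]-1$.

The graded multiplicity of $\cE_\si$ in $\cL_\bb$ is self-dual, and its coefficients are non-negative and bounded by those of $\st_\si[\cL_\bb]$. So it is $1$ for $\si=\om$, it is $0$ for $\xi<\si<\om$, and it is $0$ or $1$ for $\si=\xi$. It remains to show that $\cE_\xi$ is a summand exactly when $\varepsilon\ne0$ in $\F$.

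Restrict to the open set $\bigcup_{\si\ge\xi}\si$, in which $\xi$ is closed. Since $\cE_\om$ remains indecomposable there, the question is whether $\F_\xi[\dim\xi]$ is a summand of the restriction of $\cL_\bb$. The complex $i_\xi^*\cL_\bb$ lies in degrees at most $-\dim\xi$, and $i_\xi^!\cL_\bb$ lies in degrees at least $-\dim\xi$. In degree $-\dim\xi$ each has the constant sheaf as its cohomology. So the summand exists exactly when the natural map $i_\xi^!\cL_\bb\to i_\xi^*\cL_\bb$ is non-zero in this degree. On the slice $\Sigma$ this is the map
\[
H^{2\dim\Omega}(\cN,\cN\setminus\Omega;\F)\longrightarrow H^{2\dim\Omega}(\Omega;\F),
\]
which takes the Thom class to the Euler class.
\end{proof}

\subsection{Identifying the labels}
We must now match the orbit $\om$ with the partition $\mu$. For $s\ge1$ let $Y^{(s)}$ be the sum of the summands of $Y$ which start at $s$. By \eqref{extrule}, the decomposition
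\[
Y=Y^{(m-1)}\oplus\dots\oplus Y^{(1)}\oplus M[0,m)\oplus M_h^{\oplus c_h}
\]
satisfies the hypothesis of Lemma \ref{adapted}. Let $\bj$ be the resulting word adapted to $\om$. We call the factors of $\bj$ coming from these summands its \emph{pieces}.

\begin{lemma}\label{labels}
\begin{enumerate}
\item $T(\la)=\ch X$. Also $T(\mu)\le\ch Y$ coefficientwise, with equality for the coefficient of $\bj$.
\item One can pass from $\mu$ to $\rho$ by removing normal nodes whose colours are the letters of $\bj$ in reverse order.
\item If $\ka\trianglelefteq\mu$ in $\Par(\rho,\beta)$ and $\bj$ occurs in $T(\ka)$, then $\ka=\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{pave} and the remark after it, $T(\la)=\ch X$, while $\ch Y$ counts the ways of building the columns and hooks of $\mu$ independently of each other. This gives the inequality. Consider one of these ways with word $\bj$. The pieces coming from the $Y^{(s)}$ contain no $0$, so they are used on the columns, and they complete them. The last piece does not contain $m-1$, so the large hook is completed during the piece before it, and uses all of that piece. Thus the large hook is finished before any small hook is begun, and we have a valid way of building $\mu$.

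(2) We remove the pieces in reverse order. Within a piece we remove all the nodes of the largest remaining colour $i$, working from right to left. It is enough to see that, before we do this, no addable node of colour $i$ lies to the left of any of them.

For the two pieces coming from hooks, the components involved are the earliest ones. In each of them, every diagonal of colour $i$ contains one of the nodes to be removed, and so contains no addable node. For the piece coming from $Y^{(s)}$, the components with $g_a<s$ are by now empty, so their addable nodes have colour $g_a<i$. The components involved are the earliest ones with $g_a=s$, and none of them has an addable node of colour $i$.

(3) Build $\ka$ with word $\bj$, and take $s\ge1$. The pieces coming from $Y^{(m-1)},\dots,Y^{(s)}$ contain only colours at least $s$, so they are placed in components with $g_a\ge s$. By \eqref{dom}, these components receive no other nodes. So for each $s\ge0$, the components with $g_a=s$ contain the same colours, with the same multiplicities, in $\ka$ as in $\mu$.

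For $s\ge1$ these components contain no node of colour $s-1$, so they are columns. Their colours determine the multiset of their lengths, and \eqref{dom} forces the lengths to be weakly decreasing, as they are in $\mu$.

For $s=0$ the colours determine the multiset of all Frobenius coordinates of these components. It consists of two copies of $m-1$ and $2c_h$ copies of $t_h-1$. A partition has at most two coordinates equal to $t_h-1$, so $\mu$ has the largest possible value of $|\mu^0|+\dots+|\mu^a|$ for each $a\le c_h$. By \eqref{dom}, each $\ka^a$ has the same multiset of coordinates as $\mu^a$, and so equals $\mu^a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eulerthm}]
Suppose $(\mu:\si)\ne0$. By Lemma \ref{adwords} a word adapted to $\si$ occurs in $T(\mu)$, hence in $\ch Y$, and so $\om\le\si$. Therefore only $L_\om$ contributes to the coefficient of $\bj$ in $T(\mu)$. The same is true of $\ch Y$, in which $\ch L_\om$ occurs once by \eqref{stalk}. So Lemma \ref{labels}(1) gives
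\begin{equation}\label{mu}
(\mu:\om)=1,\qquad(\mu:\si)=0\quad\text{for }\si<\om.
\end{equation}
By \eqref{stalk} we also have $(\la:\si)=\dim H^\bullet(\cE_\si)_X$ for all $\si$.

By Lemma \ref{labels}(2) and (S2), the word $\bj$ occurs in $\ch_\rho\Dm\mu$. So $\Dm\mu$ corresponds in Proposition \ref{trunc} to an orbit $\si\le\om$. By (S3), $(\mu:\si)$ equals the constant $c$ in that proposition, so \eqref{mu} gives $\si=\om$ and $c=1$. Hence
\[
[\Sp\la:\Dm\mu]=(\la:\om)=\dim H^\bullet(\cE_\om)_X,
\]
and Proposition \ref{stalks} gives the decomposition number.

By Lemma \ref{fock}(1) and \eqref{mu}, the coefficient of $\ket\mu$ in $b_\om\ket\rho$ is $1$ at $q=1$. So $\ka_\om$ is defined, and $\ka_\om\trianglelefteq\mu$. Write $[\cL_\bj]=\sum_{\si\le\om}u_\si b_\si$; then $u_\om(1)>0$. Among the partitions $\ka_\si\trianglelefteq\ka_\om$ with $u_\si(1)\ne0$, choose a minimal one $\ka$. By triangularity, $\ket\ka$ has a non-zero coefficient in $[\cL_\bj]\ket\rho$ at $q=1$, which means that $\bj$ occurs in $T(\ka)$. By Lemma \ref{labels}(3) we have $\ka=\mu$, and so $\ka_\om=\mu$. Comparing coefficients of $\ket\mu$ now shows that $b_\om\ket\rho=G(\mu)$. By Lemma \ref{fock}(1), $d_{\la\mu}(1)$ is the value of $\st_\xi(b_\om)$ at $q=1$, which is $\chi-1$.
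\end{proof}

\section{Encoding polynomials and proof of the main theorem}\label{polysec}

\subsection{The configuration of a polynomial}
Let $f$ be an integer polynomial in $k_1,\dots,k_r$. Choose $d\ge1$ at least its degree, and an integer $C\ge2$ larger than the absolute values of its coefficients. Put
\[
B=C(1+k_1+\dots+k_r).
\]
Every monomial of degree at most $d$ has a positive coefficient in $B^d+f$. So there is an identity of polynomials
\begin{equation}\label{mono}
B^d+f=\sum_{b=1}^Na_{b1}\cdots a_{bd},\qquad\text{with each }a_{bj}\in\{1,k_1,\dots,k_r\}.
\end{equation}
Now give $k$ a value in $\N^r$, so that $1\le a_{bj}<B$. Put $a_{b,d+1}=1$, and $l_{bj}=B-a_{b,j+1}$ for $1\le j\le d$.

We describe a configuration by a word in round and square brackets, numbered from $0$ to $m$. Brackets of each shape are matched among themselves in the usual way. The round pairs are the sources and the square pairs are the sinks. Using exponents for repetition, our word is
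\[
\texttt{(}\ \texttt{(}\ \texttt{[}\ \ W_1\cdots W_N\ \ \texttt{)}\ \texttt{)}\ \texttt{]}^{2N+1},
\]
where
\[
W_b=\ \texttt{(}\ \texttt{[}\ \ \texttt{(}^{l_{bd}}\cdots\texttt{(}^{l_{b1}}\ \ \texttt{[}\ \ \texttt{[}\,\texttt{)}^{l_{b1}}\ \ \texttt{[}\,\texttt{)}^{l_{b2}}\ \cdots\ \texttt{[}\,\texttt{)}^{l_{bd}}\ \ \texttt{)}\ \texttt{]}^{d}.
\]
Thus $m=m(k)$ is an affine-linear function of $k$, and $m>B$.

The first three brackets open arcs which we call $h$, $h'$ and $o$. In $W_b$, the first bracket opens a source $u_b$. The square opening brackets of $W_b$ open sinks $w_b,y_{b0},y_{b1},\dots,y_{bd}$, in this order. The remaining arcs of $W_b$ are sources, $l_{bj}$ of which we call sources of \emph{level} $j$, as indicated by the exponents. No sink closes while a source opened after it is still open, so (C1) holds. We put $r_o=2$, and $r_v=1$ for all other arcs. For the sinks we put
\[
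c_o=c_{w_b}=1,\qquad c_{y_{b0}}=a_{b1}+1,\qquad c_{y_{bj}}=B-a_{bj}\quad(1\le j\le d).
\]
The following table lists the arrows, defines $c_u$ for the sources, and gives the resulting values of $\gamma_u$.
\[
\begin{array}{c|c|c|c}
u&\text{sinks $v$ with $u\to v$}&c_u&\gamma_u\\\hline
h&o,\text{ and all }w_b\text{ and }y_{b0}&2N+1&2\\
h'&o,\text{ and all }w_b\text{ and }y_{b0}&2&2N\\
u_b&w_b,y_{b0},\dots,y_{bd}&d+1&1\\
\text{level $j$ in $W_b$}&y_{b0},\dots,y_{bj}&j&1
\end{array}
\]

\begin{lemma}\label{issmall}
This configuration is small.
\end{lemma}

\begin{proof}
We first construct a flow. By this we mean real numbers $0<\varphi(u,v)<n_u$, one for each arrow $u\to v$, such that each source $u$ emits a total of $\gamma_u$ and each sink $v$ receives a total of $r_vc_v$. Choose $\eta>0$ so that $\zeta=4N\eta$ is less than $1$, and put
\begin{gather*}
\varphi(h,o)=2-\zeta,\qquad\varphi(h,w_b)=\eta,\qquad\varphi(h,y_{b0})=3\eta,\\
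\varphi(h',o)=\zeta,\qquad\varphi(h',w_b)=\varphi(h',y_{b0})=1-2\eta,\qquad\varphi(u_b,w_b)=\eta.
\end{gather*}
In $W_b$, pool the remaining $1-\eta$ from $u_b$ with the output of the sources of level $d$, giving a total of $B-\eta$. Send $B-a_{bd}$ to $y_{bd}$, taking the same proportion from each contributor. Adding the output of the sources of level $d-1$ restores the total to $B-\eta$. Continue in this way down to $y_{b1}$, and send the final $a_{b1}-\eta$ to $y_{b0}$. This gives a flow. Its existence shows that the null type has defect $0$.

Given a type $(J,\delta)$, use the flow to distribute the first sum in \eqref{defect} among the sinks. A sink $v\ne o$ then contributes
\[
\sum_{u\to v,\ u\in J}\varphi(u,v)\quad\text{if }\delta_v=0,\qquad\sum_{u\to v,\ u\notin J}\big(n_u-\varphi(u,v)\big)\quad\text{if }\delta_v=1.
\]
The contribution of $o$ is as follows, where a dash marks a case which cannot occur in a type.
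\[
\begin{array}{c|ccc}
J\cap\{h,h'\}&\delta_o=0&\delta_o=1&\delta_o=2\\\hline
\varnothing&0&1&4\\
\{h'\}&\zeta&\zeta&2+\zeta\\
\{h\}&\text{--}&1-\zeta&2-\zeta\\
\{h,h'\}&\text{--}&\text{--}&0
\end{array}
\]
All the contributions are non-negative. If they are all zero, then for each arrow $u\to v$ we have either $u\notin J$ and $\delta_v=0$, or $u\in J$ and $\delta_v=r_v$. The graph formed by the arrows is connected, so the type is then generic or null.
\end{proof}

\subsection{The Euler number}

\begin{lemma}\label{value}
The Euler number of this configuration is
\[
\varepsilon=\pm\frac{f(k)}{B^d}\prod_{b=1}^N\prod_{j=1}^d\binom B{a_{bj}}.
\]
\end{lemma}

\begin{proof}
We use the name of each sink $v\ne o$ for the class $c_1(U_v^*)$, and write $x_1,x_2$ for the Chern roots of $U_o^*$. On $\Gr(2,3)$ we have
\[
\int x_1x_2=1,\qquad\int(x_1^2+x_2^2)=\int\big((x_1+x_2)^2-2x_1x_2\big)=-1.
\]

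Fix $b$, and for the moment omit it from the notation. Put $Y_j=y_0+\dots+y_j$. For a polynomial $P(w,y_0)$ define
\[
\Phi_b(P)=\int P\cdot(w+Y_d)\prod_{j=1}^dY_j^{\,B-a_{j+1}},
\]
where the integral extracts the coefficient of $w\,y_0^{a_1+1}\prod_{j=1}^dy_j^{B-a_j}$. This vanishes on homogeneous polynomials $P$ of degree other than $2$, and on $w^2$.

For $P=wy_0$ the factor $w+Y_d$ must contribute $Y_d$, giving $Y_d^B$ in all. The coefficient of $y_d^{B-a_d}$ in this is $\binom B{a_d}Y_{d-1}^{a_d}$, which combines with the next factor to give $Y_{d-1}^B$, and so on. For $P=y_0^2$ the factor $w+Y_d$ must contribute $w$, and the same process starts from $Y_d^{B-1}$. Hence
\[
\Phi_b(wy_0)=\prod_{j=1}^d\binom B{a_j},\qquad\Phi_b(y_0^2)=\prod_{j=1}^d\binom{B-1}{a_j-1}=\frac{a_1\cdots a_d}{B^d}\,\Phi_b(wy_0).
\]

The sources $h$ and $h'$ contribute to \eqref{euler} the sum of the squares of the $2N+2$ variables $x_1,x_2,w_b,y_{b0}$, multiplied by $e_{2N}$ in the same variables. A term of this product survives only if it has degree $2$ in each of the pairs $(x_1,x_2)$ and $(w_b,y_{b0})$. So the square comes from one pair, and $e_{2N}$ supplies both variables of every other pair. Therefore
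\[
\varepsilon=\pm\Big(-1+\sum_{b=1}^N\frac{a_{b1}\cdots a_{bd}}{B^d}\Big)\prod_{b=1}^N\Phi_b(w_by_{b0}),
\]
and the lemma follows from \eqref{mono}.
\end{proof}

\subsection{Proof of the main theorem}
Let $\la(k,p)$ and $\mu(k,p)$ be the partitions attached to our configuration in \S\ref{partsec}. For $p>2m+1$ they are restricted $p'$-partitions in the same block, by \S\ref{coresec}. Since $p>B$, the integer $B$ and the binomial coefficients in Lemma \ref{value} are prime to $p$. So $p$ divides $\varepsilon$ if and only if it divides $f(k)$. Theorem \ref{eulerthm} and Lemma \ref{issmall} now give the stated decomposition number, with
\begin{equation}\label{closed}
d_{\la\mu}(1)=-1+18(N+1)\prod_{b=1}^N\Big(2(d+2)(a_{b1}+2)\prod_{j=1}^d(B-a_{bj}+1)(j+1)^{l_{bj}}\Big).
\end{equation}
This is odd and independent of $p$.

It remains to check that the families are semilinear. The bracket word consists of a fixed number of runs, whose lengths are affine-linear in $k$. Along a run of variable length the integers $r_v,c_v$ are constant and independent of $k$. For each of the remaining arcs, whose number is fixed, $r_v\le2$ and $c_v$ is affine-linear in $k$. So the following are definable in $(\Z,+,<)$, uniformly in $k$:
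\begin{itemize}
\item the matching of brackets;
\item the function $i\mapsto\alpha_i$, and with it the summands of $M$;
\item the number of summands of $X$ which start before a given position.
\end{itemize}
The summands of $Y$ starting at $s_v$ are $c_v$ copies of $M_v$ and at most two others. So the relations `the summand of $X$ in position $a$ is $M[s,t)$' and `the summand of $Y$ in position $a$ is $M[s,t)$' are also definable. Finally, placing the column or hook attached to $M[s,t)$ in component $a$ replaces the part $ap+\ell+1-t$ by $ap+\ell+1-s$ if $s>0$, and by $ap+\ell+t$ if $s=0$. This also applies to each of the two hooks of $\mu^0$. So both families are semilinear, and every step of the construction is effective.\qed

\begin{proof}[Proof of the corollary]
For the families attached to $f$, each of the two statements in (1) holds if and only if $f$ has no zero in $\N^r$. No algorithm decides this \cite{Mat}, which proves (1).

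For (2), suppose ZFC is consistent. Since it can verify any given zero of a polynomial, it never proves wrongly that a polynomial has no zero. If it proved this for every polynomial with no zero, then searching simultaneously for a zero and for a proof would solve Hilbert's tenth problem. So there is an $f$ with no zero for which ZFC cannot prove this fact. The main theorem is a theorem of ZFC, and so the families attached to $f$ have the required property.
\end{proof}

\end{document}
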